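# A dimension-free Davis inequality for the square function of a symmetric Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos, Bogdan and Luks introduced a nonlinear square function $\widetilde G$ for symmetric pure-jump Lévy semigroups. Under the Hartman–Wintner condition they proved $\|\widetilde Gf\|_p\approx\|f\|_p$ for $1<p<\infty$. We prove that
$$\Big\|\sup_{t>0}|P_tf|\Big\|_p\le C\|\widetilde Gf\|_p,\qquad 1\le p\le 2,$$
with one absolute constant, for every nontrivial symmetric Lévy process in every dimension. The inequality fails for every $p<1$. We also obtain an endpoint estimate for Lévy multipliers, and we show that for the fractional Laplacian $\widetilde G$ characterizes the real Hardy space $H^1$.

## 1. Introduction

### 1.1. Setting

Let $\nu$ be a symmetric Lévy measure on $\mathbb R^d$, let $B$ be a real $d\times d$ matrix, and put
$$\psi(\xi)=\tfrac12|B\xi|^2+\int(1-\cos(\xi\cdot y))\,\nu(dy).$$
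We assume only that $\psi\not\equiv0$. Let $L$ be the Fourier multiplier with symbol $\psi$. Then $P_t=e^{-tL}$ is convolution with a symmetric probability measure. Functions are real-valued unless stated otherwise. The letter $C$ always denotes an absolute constant.

Write $D_yv(x)=v(x+y)-v(x)$. If $B\ne0$, we adjoin $d$ extra points $y$ to the space of jumps, each of $\nu$-mass one. For these points we read $D_yv$ as the corresponding component of $B\nabla v$, we read $x+y$ as $x$, and we read $-y$ as $y$. The Gaussian part then needs no separate treatment.

For $f\in L^p$ put $u_t=P_tf$ and
$$Gf(x)^2=\int_0^\infty\!\!\int|D_yu_t(x)|^2\,\nu(dy)\,dt,$$
$$\widetilde Gf(x)^2=\int_0^\infty\!\!\int\chi\big(u_t(x),u_t(x+y)\big)\,|D_yu_t(x)|^2\,\nu(dy)\,dt,$$
where $\chi(s,s')=\mathbf 1_{|s|>|s'|}+\frac12\mathbf 1_{|s|=|s'|}$. Thus $\widetilde G$ charges each jump to the endpoint where $|u_t|$ is larger.

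Ties are split evenly, as in [6]. The original definition [2] omits them. It is made for $B=0$ under the Hartman–Wintner condition
$$\psi(\xi)/\log|\xi|\to\infty\qquad(|\xi|\to\infty).\tag{HW}$$
Lemma 8.1 shows that the two definitions agree almost everywhere in that setting.

Finally, let $f^*=\sup_{t\in\mathbb Q,\,t>0}|P_tf|$. By strong continuity, $|P_tf|\le f^*$ a.e. for each $t\ge0$, and in particular $|f|\le f^*$. Under (HW), $f^*$ is the pointwise supremum over all $t>0$.

### 1.2. Known results

For $B=0$ and under (HW), Bañuelos, Bogdan and Luks [2, Theorem 4.1] proved
$$c_p^{-1}\|f\|_p\le\|\widetilde Gf\|_p\le c_p\|f\|_p,\qquad1<p<\infty.\tag{1.1}$$
They also showed that $G$ can be unbounded on $L^p$ for $p<2$. Their lower bound for $p<2$ comes by duality from the Burkholder–Gundy inequality in $L^{p/(p-1)}$, and its constant tends to infinity as $p\downarrow1$.

The Hardy–Stein identity behind (1.1) was extended by Bañuelos and Kim [3] and by Gutowski and Kwaśnicki [7]. Li and Wang [9] and Gutowski [6] extended the upper bound in (1.1), for $1<p\le2$, to pure-jump Dirichlet forms. Gutowski also extended the lower bound for $p\ge2$, and showed that there is no universal upper bound for $p>2$ in that generality. All these results require $p>1$.

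At $p=1$, dimension-free results are known for other square functions. Put
$$G_*f^2=\int_0^\infty P_t\Big[\int|D_yu_t|^2\,\nu(dy)\Big]dt,$$
so that $Gf\le\sqrt2\,G_*f$.

- Mei's duality inequality [10a, Theorem 0.1] gives $\|f\|_1\le C\|Gf\|_1^{1/2}\|G_*f\|_1^{1/2}$.
- Mei also proved a reverse inequality for the Poisson $g$-function of any symmetric sub-Markov semigroup [10b, Theorem 5.1]. In our setting it reads $\|f\|_p\le C\|g_Pf\|_p$ for $1\le p\le2$, where $g_Pf^2=\int_0^\infty t\,|\partial_te^{-t\sqrt L}f|^2dt$.
- In the other direction, Li, Li and Li [8] proved a universal weak type $(1,1)$ bound for the Poisson $g$-function on complete manifolds.

These do not provide an endpoint for (1.1). For the fractional Laplacian in dimension $d\ge2$, the functions $Gf$ and $G_*f$ are never integrable when $0\ne f\in L^1$ (Theorem C). Also, $g_Pf$ is not pointwise dominated by $\widetilde Gf$ (Section 7).

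### 1.3. New results

**Theorem A.** *There is an absolute constant $C$ such that, for all $d$, all $\psi$ as above, all $1\le p\le2$ and all $f\in L^p(\mathbb R^d)$,*
$$\|f\|_p\le\|f^*\|_p\le C\|\widetilde Gf\|_p.\tag{1.2}$$
*More generally, let $a\ge0$ be any measurable function such that*
$$|D_yu_t(x)|^2\le a(t,x,y)+a(t,x+y,-y)\qquad dt\,dx\,\nu(dy)\text{-a.e.},\tag{1.3}$$
*and put $G_a(x)^2=\int_0^\infty\int a(t,x,y)\,\nu(dy)\,dt$. Then $\|f^*\|_p\le C\|G_a\|_p$.*

Inequality (1.2) is the case $a=\chi\,|D_yu_t|^2$. It strengthens the lower bound in (1.1) in four ways:

1. It includes $p=1$.
2. Its constant is independent of $p\in[1,2]$.
3. It controls the maximal function.
4. It does not need (HW) or $B=0$.

At $p=1$ it is an analogue of Davis's martingale inequality [4].

Two other cases deserve mention. For $\nu=0$ and $B=I$ we obtain, independently of $d$,
$$\Big\|\sup_{t>0}|e^{t\Delta}f|\Big\|_1\le C\Big\|\Big(\int_0^\infty|\nabla e^{t\Delta}f|^2dt\Big)^{1/2}\Big\|_1 .$$
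Next, the choice $a(2t,\cdot,y)=P_t\big[\chi(u_t,u_t(\cdot+y))|D_yu_t|^2\big]$ satisfies (1.3) by Jensen's inequality. For Lévy processes and $1\le p\le2$, this gives the lower bound for the square function called $\widetilde H$ in [6]. That bound is proved there, for Dirichlet forms, only when $p\ge3$.

For bounded measurable $\phi(t,y)$, the Lévy multiplier $S_\phi$ of [2, Section 5] is defined on $L^2$ by
$$\langle S_\phi f,h\rangle=\int_0^\infty\!\!\iint D_yP_tf(x)\,D_yP_th(x)\,\phi(t,y)\,\nu(dy)\,dx\,dt.$$

**Theorem B.** *For $1\le p\le2$ and $f\in L^p\cap L^2$ we have $\|S_\phi f\|_p\le C\|\phi\|_\infty\|\widetilde Gf\|_p$.*

For the main example of [2], the endpoint is two-sided.

**Theorem C.** *Let $\psi(\xi)=|\xi|^\alpha$ with $0<\alpha<2$, and let $f\in L^1(\mathbb R^d)$. Then $\widetilde Gf\in L^1$ if and only if $f\in H^1(\mathbb R^d)$, and $\|\widetilde Gf\|_1\approx\|f\|_{H^1}$ with constants depending on $d$ and $\alpha$. In contrast, if $d\ge\alpha$ and $f\neq0$, then $Gf\notin L^1$.*

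The restriction $p\ge1$ in Theorem A is necessary.

**Proposition D.** *There is a symmetric compound Poisson process on $\mathbb R$ such that, for every $0<p<1$, the infimum of $\|\widetilde Gf\|_p/\|f\|_p$ over nonzero $f\in L^p\cap L^\infty$ is zero.*

We do not address whether $\widetilde G$ is of weak type $(1,1)$ for every symmetric Lévy process.

### 1.4. Method

As in Fefferman–Stein [5] and Mei [10], we pair $f$ with a test function and apply the Cauchy–Schwarz inequality with a weight. In those arguments the weight is a truncated square function. Here $\chi(s,s')(s-s')^2$ is not convex, so Jensen's inequality gives no control of the truncations of $\widetilde G$.

We instead generate weights by the recursion
$$\sigma_{j+1}=\tfrac12\Big(\sigma_j+\sqrt{P_{2^j\delta}(\sigma_j^2)}\Big).$$
The recursion is sublinear, so it handles the two endpoints of a jump together (Section 3). It also loses $L^2$ mass whenever the weight is not invariant, and this loss pays for a Carleson embedding (Sections 4 and 5). The use of time averages of the semigroup in place of kernel bounds follows [10].

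## 2. Preliminaries

The operators $D_y$ commute with convolutions. The involution
$$(x,y)\mapsto(x+y,-y)\tag{2.1}$$
preserves both $dx\,\nu(dy)$ and $|D_yv(x)|$. The zeros of $\psi$ form a proper closed subgroup of $\mathbb R^d$, hence a null set. Therefore $P_tv\to0$ in $L^2$ as $t\to\infty$. By Plancherel's theorem, for $u,v$ in the $L^2$-domain of $L$,
$$\iint D_yu\,D_yv\,\nu(dy)\,dx=2\langle Lu,v\rangle.\tag{2.2}$$
In particular $\|Gv\|_2=\|v\|_2$.

Put $\Gamma(v)=\int|D_yv|^2\,\nu(dy)$. We need three standard facts (compare [1, Section 4.7]). Let $v\in L^2$. First, by Jensen's inequality,
$$\Gamma(P_{\tau+t}v)\le P_\tau\Gamma(P_tv).\tag{2.3}$$
Second, for $0\le t'\le t''\le T$,
$$\int_{t'}^{t''}P_{T-t}\Gamma(P_tv)\,dt=P_{T-t'}[(P_{t'}v)^2]-P_{T-t''}[(P_{t''}v)^2].\tag{2.4}$$
When $\hat v\in C_c^\infty$, this follows by differentiation from $\Gamma(v)=2vLv-L(v^2)$. Both sides are continuous maps from $L^2$ to $L^1$, so it holds for all $v\in L^2$. Third, (2.3) and (2.4) give
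$$t\,\Gamma(P_tv)\le P_t(v^2).\tag{2.5}$$

A *step family* is a family of sets $\Omega_t=\bigcup_{i:\,t_i\le t}E_i$, $t\ge0$, where $0\le t_1<\dots<t_n$ and the sets $E_1,\dots,E_n$ are measurable and disjoint. Given a step family and a function $h$, we write $h_t=h\mathbf 1_{\Omega_t}$.

**Lemma 2.1.** *For every step family, every $h\in L^2\cap L^\infty$ and every $T>0$,*
$$\int_0^TP_{T-t}\Gamma(P_th_t)\,dt\le2\|h\|_\infty^2\quad\text{a.e.},\tag{2.6}$$
$$\int_0^\infty\!\!\int\Gamma(P_th_t)\,dx\,dt\le C\|h\|_2^2.\tag{2.7}$$

*Proof.* Let $v_i=h\mathbf 1_{E_1\cup\dots\cup E_i}$ and $v_0=0$. Apply (2.4) on each interval where $h_t$ is constant, add, and discard the last negative term. The left side of (2.6) is then at most
$$\sum_{t_i<T}P_{T-t_i}\big[(P_{t_i}v_i)^2-(P_{t_i}v_{i-1})^2\big]\le2\sum_{t_i<T}P_{T-t_i}\big[P_{t_i}|h|\cdot P_{t_i}(|h|\mathbf 1_{E_i})\big].$$
This is at most $2\|h\|_\infty P_T|h|$, which gives (2.6). Its integral is at most
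$$2\sum_i\langle P_{2t_i}|h|,|h|\mathbf 1_{E_i}\rangle\le2\langle|h|^*,|h|\rangle.$$
Now (2.7) follows from Stein's maximal inequality $\|v^*\|_2\le C\|v\|_2$ for symmetric Markov semigroups [13, Chapter III]. ∎

## 3. The weights

For a measurable function $\sigma:\mathbb R^d\to(0,\infty)$ define
$$e(v,\sigma)=\iint\frac{|D_yv(x)|^2}{(\sigma(x)+\sigma(x+y))^2}\,\nu(dy)\,dx,\qquad\mathcal E(f,\sigma)=\int_0^\infty e(P_tf,\sigma)\,dt.$$
The functional $e(v,\sigma)$ is convex in $\sigma$. All our weights belong to $L^r$ for some $2\le r\le\infty$.

If $K$ is convolution with a probability measure, put $K^\sharp\sigma=(K(\sigma^2))^{1/2}$. Then $\|K^\sharp\sigma\|_r\le\|\sigma\|_r$ for $2\le r\le\infty$. By Minkowski's inequality, $K^\sharp$ is subadditive, and
$$\|K^\sharp\sigma-K^\sharp\sigma'\|_2\le\|\sigma-\sigma'\|_2.\tag{3.1}$$

**Lemma 3.1.** $e(Kv,K^\sharp\sigma)\le e(v,\sigma)$.

*Proof.* Fix $y$ and let $\omega(x)=\sigma(x)+\sigma(x+y)$. Subadditivity and translation invariance give
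$$K^\sharp\omega(x)\le K^\sharp\sigma(x)+K^\sharp\sigma(x+y).$$
By the Cauchy–Schwarz inequality,
$$|D_yKv|^2=|KD_yv|^2\le(K^\sharp\omega)^2\,K\big(|D_yv|^2/\omega^2\big).$$
Divide by $(K^\sharp\omega)^2$ and integrate in $x$ and $y$. ∎

Fix $\delta>0$. For $j\ge0$ put
$$s_j=2^j\delta,\qquad I_j=[4s_j,8s_j),\qquad R_j=P_{s_j},\qquad Q_j=\tfrac12(1+R_j),\qquad A_j=\frac1{s_j}\int_0^{s_j}P_\tau\,d\tau.$$
Then $R_{j+1}=R_j^2$ and $A_{j+1}=Q_jA_j$. The *weights generated by* $\sigma$ are
$$\sigma_0=\sigma,\qquad\sigma_{j+1}=\tfrac12\big(\sigma_j+R_j^\sharp\sigma_j\big).\tag{3.2}$$

**Lemma 3.2.** $\displaystyle\sum_{j\ge0}\int_{I_j}e(P_tf,\sigma_j)\,dt\le2\,\mathcal E(f,\sigma)$.

*Proof.* Assume that the right side is finite. Put
$$X_j=\int_{4s_j}^\infty e(u_t,\sigma_j)\,dt,\qquad Z_j=\int_{I_j}e(u_t,\sigma_j)\,dt.$$
Then $X_0\le\mathcal E(f,\sigma)$. If $X_j<\infty$, convexity and Lemma 3.1 give
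$$X_{j+1}\le\frac12\int_{8s_j}^\infty e(u_t,\sigma_j)\,dt+\frac12\int_{8s_j}^\infty e(R_ju_{t-s_j},R_j^\sharp\sigma_j)\,dt\le\frac12(X_j-Z_j)+\frac12X_j.$$
Thus every $X_j$ is finite and $Z_j\le2(X_j-X_{j+1})$. Sum over $j$. ∎

## 4. A Carleson embedding

The next lemma is the main step. Its proof begins as in the Bellman function proof of the dyadic Carleson embedding theorem [11]. Since the $R_j$ are not conditional expectations, error terms appear, and the rest of the proof controls them.

**Lemma 4.1.** *Let $\sigma\in L^2$ be positive. Let $\rho_j\ge0$ be measurable functions, and define*
$$b_0=0,\qquad b_{j+1}=Q_jb_j+\rho_j.$$
*If $b_j\le1$ for all $j$, then*
$$\sum_{j\ge0}\int\sigma_j^2\rho_j\,dx\le C\|\sigma\|_2^2.$$

*Proof.* Normalize so that $\|\sigma\|_2=1$. Put $w_j=\sigma_j^2$ and $\eta_j=\|R_j^\sharp\sigma_j-\sigma_j\|_2$. Squaring (3.2) gives
$$w_{j+1}=Q_jw_j-\tfrac14(R_j^\sharp\sigma_j-\sigma_j)^2.\tag{4.1}$$
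Since $Q_j$ preserves integrals,
$$\|\sigma_j\|_2\le1,\qquad\sum_j\eta_j^2\le4.\tag{4.2}$$
Also $\|\sigma_{j+1}-\sigma_j\|_2=\eta_j/2$.

Let $\pi_j$ be the probability measure defining $R_j$, and set
$$o_j(x)=\Big(\int|b_j(x+z)-b_j(x)|^2\,\pi_j(dz)\Big)^{1/2},\qquad m_j=\Big(\int w_j\,(o_j^2+\rho_j)\,dx\Big)^{1/2}.$$
The functions $b_j,o_j,\rho_j$ take values in $[0,1]$, so $m_j^2\le2$. We prove the stronger statement $\sum_jm_j^2\le C$.

*Step 1: telescoping.* Let $\beta_j=(2-b_j)^2\in[1,4]$. We have
$$Q_j(b_j^2)-(Q_jb_j)^2=\tfrac12o_j^2-\tfrac14(R_jb_j-b_j)^2\ge\tfrac14o_j^2.$$
Therefore
$$Q_j\beta_j-\beta_{j+1}=Q_j(b_j^2)-(Q_jb_j)^2+\rho_j(4-Q_jb_j-b_{j+1})\ge\tfrac14(o_j^2+\rho_j).$$
Multiply by $w_j$, integrate, and use the symmetry of $Q_j$:
$$\tfrac14m_j^2\le\langle w_j,\beta_j\rangle-\langle w_{j+1},\beta_{j+1}\rangle+\langle Q_jw_j-w_j,\beta_j\rangle+\langle w_{j+1}-w_j,\beta_{j+1}\rangle.$$
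By (4.1), $w_{j+1}-w_j\le Q_jw_j-w_j=\frac12(R_j-1)w_j$. Hence
$$\tfrac14m_j^2\le\langle w_j,\beta_j\rangle-\langle w_{j+1},\beta_{j+1}\rangle+\max_{i\in\{j,j+1\}}\big|\langle(1-R_j)w_j,\beta_i\rangle\big|.\tag{4.3}$$

*Step 2: second differences.* As in the classical proof of Marchaud's inequality, iterate the identity
$$1-R_j=\tfrac12(1-R_j)^2+\tfrac12(1-R_{j+1}).$$
After $n$ steps the remainder is $2^{-n}(1-R_{j+n})$, which tends to zero in operator norm on $L^1$. Thus
$$\langle(1-R_j)w_j,\beta_i\rangle=\sum_{k\ge0}2^{-k-1}\big\langle(1-R_{j+k})w_j,\,(1-R_{j+k})\beta_i\big\rangle.\tag{4.4}$$

*Step 3: one term of (4.4).* Fix $j,k\ge0$ and $i\in\{j,j+1\}$. Write
$$l=j+k,\qquad N=N_{j,k}=\sum_{n=j}^l\eta_n,\qquad M=M_{j,k}=\sum_{n=j}^lm_n.$$
For $j\le n\le l$ we have $\|\sigma_j-\sigma_n\|_2\le\frac12(N-\eta_l)$. So by (3.1) the function $\Delta=|R_l^\sharp\sigma_j-\sigma_j|$ satisfies
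$$\|\Delta\|_2\le2\|\sigma_j-\sigma_l\|_2+\eta_l\le N.$$
Moreover $|(1-R_l)w_j|\le\Delta(2\sigma_j+\Delta)$ and $|(1-R_l)\beta_i|\le3$. Consequently
$$\big|\langle(1-R_l)w_j,(1-R_l)\beta_i\rangle\big|\le2N\,\|\sigma_j\,(1-R_l)\beta_i\|_2+3N^2.\tag{4.5}$$

Put $g=|b_l-b_i|\le1$. The map $b\mapsto(2-b)^2$ is $4$-Lipschitz on $[0,1]$, so
$$|(1-R_l)\beta_i|\le|(1-R_l)\beta_l|+|\beta_l-\beta_i|+R_l|\beta_l-\beta_i|\le4(o_l+g+R_lg).$$
We estimate these three terms in turn.

Since $o_l\le1$,
$$\|\sigma_jo_l\|_2\le\|\sigma_lo_l\|_2+\|\sigma_j-\sigma_l\|_2\le M+N.$$

Next, $|b_{n+1}-b_n|\le\min(1,\frac12o_n+\rho_n)$ and $\rho_n^2\le\rho_n$. Replacing $\sigma_j$ by $\sigma_n$ in the same way gives $\|\sigma_j(b_{n+1}-b_n)\|_2\le2m_n+N$ for $j\le n\le l$. As $g\le\sum_{n=j}^l|b_{n+1}-b_n|$, we get
$$\|\sigma_jg\|_2\le2M+(k+1)N.$$

Finally, by Jensen's inequality and symmetry,
$$\|\sigma_jR_lg\|_2\le\langle w_j,R_l(g^2)\rangle^{1/2}=\|g\,R_l^\sharp\sigma_j\|_2\le\|\sigma_jg\|_2+N.$$

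Together these give $\|\sigma_j(1-R_l)\beta_i\|_2\le4\big(5M+(2k+4)N\big)$. By (4.5),
$$\big|\langle(1-R_l)w_j,(1-R_l)\beta_i\rangle\big|\le40\big(NM+(k+1)N^2\big).\tag{4.6}$$

*Step 4: summation.* Fix $J$ and let $\Sigma=(\sum_{j\le J}m_j^2)^{1/2}$, which is finite. By (4.2) and the bound $m_n^2\le2$,
$$\sum_{j\le J}N_{j,k}^2\le4(k+1)^2,\qquad\sum_{j\le J}M_{j,k}^2\le(k+1)^2(\Sigma^2+2k).$$
Sum (4.3) over $j\le J$, noting that $\langle w_0,\beta_0\rangle=4$. By (4.4), (4.6) and the Cauchy–Schwarz inequality,
$$\tfrac14\Sigma^2\le4+40\sum_{k\ge0}2^{-k-1}\Big(2(k+1)^2\big(\Sigma+\sqrt{2k}\big)+4(k+1)^3\Big)\le C(1+\Sigma).$$
Hence $\Sigma\le C$, independently of $J$. ∎

## 5. Proofs of Theorems A and B

Throughout this section,
$$1\le p\le2,\qquad\frac1p+\frac1q=1,\qquad\frac1r+\frac1q=\frac12.$$
Simple functions are understood to have support of finite measure.

**Proposition 5.1.** *For every positive $\sigma\in L^r$, every step family and every simple function $h$,*
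$$\sum_{j\ge0}\int_{I_j}\int\sigma_j^2\,\Gamma(P_th_t)\,dx\,dt\le C\|\sigma\|_r^2\|h\|_q^2.$$

*Proof.* *Case $q=\infty$, $r=2$.* Assume $|h|\le1$. Put $g_j=h_{4s_j}$ and $z_j=|g_{j+1}-g_j|$. Then $\sum_jz_j\le1$, and $|h_t-g_j|^2\le z_j$ for $t\in I_j$. Define
$$\gamma_j(t)=2\Gamma(P_tg_j)+\frac1{2s_j}P_tz_j,\qquad\mu_j=\int_{2s_j}^{8s_j}\gamma_j(t)\,dt.$$
By (2.5) applied to $h_t-g_j$, we have $\Gamma(P_th_t)\le\gamma_j(t)$ for $t\in I_j$. By (2.3), $\gamma_j(t)\le P_\tau\gamma_j(t-\tau)$ for $0\le\tau<t$. Hence $\int_{I_j}\gamma_j(t)\,dt\le P_\tau\mu_j$ for every $\tau\in[0,2s_j]$. Averaging over $\tau$ gives
$$\int_{I_j}\Gamma(P_th_t)\,dt\le A_{j+1}\mu_j=:\rho_j.\tag{5.1}$$

The functions $b_k=A_k\sum_{j<k}\mu_j$ satisfy $b_0=0$ and $b_{k+1}=Q_kb_k+\rho_k$. We claim that $b_k\le55$.

If $j<k$ and $t\le8s_j$, then $t\le4s_k$. On nonnegative functions we therefore have $A_kP_t\le s_k^{-1}\int_0^{5s_k}P_T\,dT$. So the terms involving $z_j$ contribute to $b_k$ at most
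$$\frac3{s_k}\int_0^{5s_k}P_T\Big(\sum_jz_j\Big)dT\le15.$$

For the other terms, split $[2s_j,8s_j)$ into the two intervals $[cs_j,2cs_j)$ with $c\in\{2,4\}$. For fixed $c$, put $h'_t=g_j$ for $t\in[cs_j,2cs_j)$, and $h'_t=0$ for $t<cs_0$. Then $h'_t=h\mathbf 1_{\Omega'_t}$ for another step family. Substituting $T=t+\tau$ and using (2.6), we get
$$
\begin{aligned}
A_k\sum_{j<k}\int_{cs_j}^{2cs_j}\Gamma(P_tg_j)\,dt
&\le\frac1{s_k}\int_0^{s_k}\!\!\int_0^{4s_k}P_\tau\Gamma(P_th'_t)\,dt\,d\tau\\
&\le\frac1{s_k}\int_0^{5s_k}\!\!\int_0^TP_{T-t}\Gamma(P_th'_t)\,dt\,dT\le10.
\end{aligned}
$$
Thus $b_k\le15+2\cdot2\cdot10=55$. Lemma 4.1 applied to $\rho_j/55$, together with (5.1), proves this case.

*Case $q=2$, $r=\infty$.* Here $\sigma_j\le\|\sigma\|_\infty$, and the claim follows from (2.7).

*Case $2<q<\infty$.* Let $\theta=2/r=1-2/q$ and $\kappa=\sigma^{1/\theta}$. Then $\kappa\in L^2$ and $\|\kappa\|_2^\theta=\|\sigma\|_r$. Let $\kappa_j$ be the weights generated by $\kappa$. By induction and the concavity of $s\mapsto s^\theta$, we have $\sigma_j\le\kappa_j^\theta$.

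On $\{t\ge4\delta\}$, with the measure $dt\,dx\,\nu(dy)$, consider the linear operator and the weight
$$\mathcal Th(t,x,y)=D_yP_t(h\mathbf 1_{\Omega_t})(x),\qquad W(t,x,y)=\kappa_j(x)\quad(t\in I_j).$$
The first two cases give
$$\|\mathcal Th\|_2\le K_0\|h\|_2,\qquad\|W\mathcal Th\|_2\le K_1\|h\|_\infty,$$
with $K_0=C$ and $K_1=C\|\kappa\|_2$. These bounds extend to complex simple $h$ by separating real and imaginary parts. Stein's interpolation theorem with weights [12] says that two such bounds imply
$$\|W^\theta\mathcal Th\|_2\le K_0^{1-\theta}K_1^\theta\|h\|_q,\qquad\frac1q=\frac{1-\theta}2.$$
Since $\sigma_j\le\kappa_j^\theta$, the proposition follows. ∎

**Proposition 5.2.** *For $f\in L^p$, and for $\sigma$, $h$ and the step family as above,*
$$\int_0^\infty\!\!\iint|D_yP_tf|\,|D_yP_th_t|\,\nu(dy)\,dx\,dt\le C\,\|\sigma\|_r\,\mathcal E(f,\sigma)^{1/2}\,\|h\|_q.\tag{5.2}$$
*Moreover,*
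$$\|f^*\|_p\le C\,\|\sigma\|_r\,\mathcal E(f,\sigma)^{1/2}.\tag{5.3}$$

*Proof.* For $t\in I_j$, multiply and divide the integrand in (5.2) by $\sigma_j(x)+\sigma_j(x+y)$. By (2.1),
$$\iint(\sigma_j(x)+\sigma_j(x+y))^2\,|D_yv|^2\,\nu(dy)\,dx\le4\int\sigma_j^2\,\Gamma(v)\,dx.$$
The Cauchy–Schwarz inequality, Lemma 3.2 and Proposition 5.1 now give (5.2) with the time integral restricted to $[4\delta,\infty)$. Letting $\delta\to0$ proves (5.2).

For (5.3), fix $0<t_1<\dots<t_n$, and suppose first that $f\in L^p\cap L^2$. Let $E_i$ be the set where $i$ is the first index that maximizes $|P_{2t_i}f|$. Since $P_tf\to0$ in $L^2$, identity (2.2) gives
$$
\begin{aligned}
\sum_i\langle P_{2t_i}f,h\mathbf 1_{E_i}\rangle
&=\sum_i2\int_{t_i}^\infty\langle LP_tf,P_t(h\mathbf 1_{E_i})\rangle\,dt\\
&=\int_0^\infty\!\!\iint D_yP_tf\;D_yP_th_t\,\nu(dy)\,dx\,dt.
\end{aligned}
$$
Apply (5.2) and take the supremum over simple $h$ with $\|h\|_q\le1$. This yields
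$$\Big\|\max_i|P_{2t_i}f|\Big\|_p\le C\,\|\sigma\|_r\,\mathcal E(f,\sigma)^{1/2}.\tag{5.4}$$

For general $f\in L^p$, let $K$ be convolution with a smooth, compactly supported probability density. Then $Kf\in L^p\cap L^2$. We have $\|K^\sharp\sigma\|_r\le\|\sigma\|_r$, and $\mathcal E(Kf,K^\sharp\sigma)\le\mathcal E(f,\sigma)$ by Lemma 3.1. Apply (5.4) to the pair $(Kf,K^\sharp\sigma)$ and let $K$ run through an approximate identity. This proves (5.4) for $f$. Monotone convergence gives (5.3). ∎

*Proof of Theorems A and B.* Let $a$ satisfy (1.3), and assume $G_a\in L^p$. By (2.1),
$$\mathcal E(f,\sigma)\le2\int_0^\infty\!\!\iint\frac{a(t,x,y)}{(\sigma(x)+\sigma(x+y))^2}\,\nu(dy)\,dx\,dt\le2\int\frac{G_a^2}{\sigma^2}\,dx.$$
Take $\sigma=F^{1-p/2}$, where $F(x)=G_a(x)+\varepsilon e^{-|x|}$. Then $\|\sigma\|_r=\|F\|_p^{1-p/2}$ and $\mathcal E(f,\sigma)\le2\|F\|_p^p$. Letting $\varepsilon\to0$, we obtain
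$$\inf_\sigma\ \|\sigma\|_r\,\mathcal E(f,\sigma)^{1/2}\le\sqrt2\,\|G_a\|_p.$$
Together with (5.3), this proves Theorem A. Theorem B follows in the same way from (5.2), with $\Omega_t=\mathbb R^d$ for all $t\ge0$. ∎

## 6. Proof of Theorem C

In this section $\nu(dy)=c_{d,\alpha}|y|^{-d-\alpha}dy$, and implicit constants depend on $d$ and $\alpha$. We use two classical descriptions of $H^1$; see [5] and [14, Chapter III].

- For any Schwartz function $\Phi$ with $\int\Phi=1$, we have $\|f\|_{H^1}\approx\|\sup_{s>0}|\Phi_s*f|\|_1$, where $\Phi_s=s^{-d}\Phi(\cdot/s)$.
- Every $f\in H^1$ is a sum $\sum_i\lambda_ig_i$ with $\sum_i|\lambda_i|\lesssim\|f\|_{H^1}$. Here each $g_i$ is an *atom*: it has mean zero, is supported in a ball, and is bounded by the reciprocal of the volume of that ball.

**The bound $\|f\|_{H^1}\lesssim\|\widetilde Gf\|_1$.** We use the device applied to the Poisson kernel in [5] and [14, Chapter III]. There is a continuous, rapidly decreasing function $\omega$ on $[1,\infty)$ with $\int\omega=1$ and $\int\tau^k\omega(\tau)\,d\tau=0$ for all integers $k\ge1$. Put
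$$\Theta(\lambda)=\int_1^\infty e^{-\tau\lambda}\omega(\tau)\,d\tau.$$
All derivatives of $\Theta$ decay exponentially, and $\Theta-1$ vanishes to infinite order at $0$. Hence $\hat\Phi(\xi)=\Theta(|\xi|^\alpha)$ defines a Schwartz function with integral $1$. Since
$$\Phi_s*f=\int_1^\infty\omega(\tau)P_{\tau s^\alpha}f\,d\tau,$$
we get $\|f\|_{H^1}\lesssim\|f^*\|_1$. Now apply Theorem A.

**The bound $\|\widetilde Gf\|_1\lesssim\|f\|_{H^1}$.** Because $\widetilde G$ is not subadditive, a bound on atoms is not enough. We split the jumps of each atom into a square-integrable part and an integrable part, in the spirit of the Davis decomposition [4].

Let $g$ be an atom on the unit ball. Put $v_t=P_tg$ and $\varrho=\varrho(t,x)=1+|x|+t^{1/\alpha}$. The stable density satisfies the standard bounds $|\nabla^kp_t(x)|\lesssim(t^{1/\alpha}+|x|)^{-d-k}$ for $k=1,2$. Since $g$ is bounded and has mean zero,
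$$|v_t(x)|\lesssim\varrho^{-d-1}\ \text{ everywhere},\qquad|\nabla v_t(x)|\lesssim\varrho^{-d-2}\ \text{ where }\varrho\ge3.\tag{6.1}$$
In particular $\|g^*\|_1\lesssim1$. We also use that $\int_0^\infty\varrho^{-\beta-\alpha}dt\approx(1+|x|)^{-\beta}$ for each fixed $\beta>0$.

Write $D_yv_t(x)=F'+F''$, where $F''$ is the restriction to the set $\{|x|>4,\ |y|>\varrho(t,x)/4\}$. Put
$$U(x)=\|F'(\cdot,x,\cdot)\|_{L^2(dt\,d\nu)},\qquad V(x)=\|F''(\cdot,x,\cdot)\|_{L^1(dt\,d\nu)}.$$
We show that $\|U\|_1+\|V\|_1\lesssim1$.

First, $\int_{|x|\le4}U\lesssim\|Gg\|_2=\|g\|_2\lesssim1$. If $|x|>4$ and $|y|\le\varrho(t,x)/4$, then $\varrho(t,\cdot)\ge\frac34\varrho(t,x)\ge3$ on the segment from $x$ to $x+y$. So for $|x|>4$, (6.1) gives
$$U(x)^2\lesssim\int_0^\infty\varrho^{-2d-4}\varrho^{2-\alpha}\,dt\lesssim(1+|x|)^{-2d-2}.$$
Hence $\|U\|_1\lesssim1$.

On the support of $F''$, both $\varrho(t,x)$ and $\varrho(t,x+y)$ are less than $5|y|$. By (2.1) and (6.1),
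$$\|V\|_1\le2\iint|v_t(x)|\;\nu\big(|y|>\varrho(t,x)/5\big)\,dt\,dx\lesssim\iint\varrho^{-d-1-\alpha}\,dt\,dx\lesssim1.$$

The measure $dt\,\nu(dy)$ is invariant under $(t,y)\mapsto(s^\alpha t,sy)$. By dilation and translation, every atom $g_i$ therefore has such a splitting $F_i'+F_i''$, with $\|g_i^*\|_1+\|U_i\|_1+\|V_i\|_1\lesssim1$.

Now let $f=\sum_i\lambda_ig_i$. Wherever $\chi(u_t(x),u_t(x+y))\ne0$, we have $|D_yu_t(x)|\le2f^*(x)$. At such points,
$$
\begin{aligned}
|D_yu_t(x)|&\le\sum_i|\lambda_iF_i'|+\min\Big(2f^*(x),\sum_i|\lambda_iF_i''|\Big)\\
&\le\sum_i|\lambda_iF_i'|+\Big(2f^*(x)\sum_i|\lambda_iF_i''|\Big)^{1/2}.
\end{aligned}
$$
Taking norms in $L^2(dt\,d\nu)$ gives
$$\widetilde Gf\le\sum_i|\lambda_i|U_i+\Big(2f^*\sum_i|\lambda_i|V_i\Big)^{1/2}\le\sum_i|\lambda_i|\,(U_i+V_i+g_i^*).$$
Thus $\|\widetilde Gf\|_1\lesssim\|f\|_{H^1}$.

**The function $Gf$.** Let $0\ne f\in L^1$. Then $u_1\not\equiv0$, and $t\mapsto u_t$ is continuous from $(0,\infty)$ to $C_0(\mathbb R^d)$. So there are $\varepsilon>0$ and a ball $O$ such that, for all $t\in[1,1+\varepsilon]$, we have $|u_t|\ge2\varepsilon$ on $O$ and $|u_t|\le\varepsilon$ outside a fixed compact set. Restricting the integral defining $Gf(x)$ to these $t$ and to $x+y\in O$ gives
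$$Gf(x)\ge c_f\,|x|^{-(d+\alpha)/2}$$
for large $|x|$, with $c_f>0$. This is not integrable when $d\ge\alpha$. ∎

## 7. Proof of Proposition D

Let $k\ge0$ be an even Schwartz function on $\mathbb R$ with $\int k=1$ and $\operatorname{supp}\hat k\subset[-1,1]$. Take $B=0$ and $\nu(dy)=k(y)\,dy$. Then $\psi(\xi)=1$ for $|\xi|\ge1$.

Fix $m\ge3$. Let $\varphi$ be the $1$-periodic function equal to $1-m$ on $[0,1/m)$ and to $1$ on $[1/m,1)$. It has mean zero. For $N\ge1$ put $f(x)=k(x/N)\varphi(x)$. Then $\hat f$ vanishes on $[-1,1]$, so $P_tf=e^{-t}f$ and
$$\widetilde Gf(x)^2=\tfrac12\int\chi(f(x),f(x+y))\,|D_yf(x)|^2\,k(y)\,dy\le2f(x)^2.$$

Suppose that $\varphi(x)=1$ and $|f(x+y)|\le|f(x)|$. Then
$$|D_yf(x)|\le4\,\big|k((x+y)/N)-k(x/N)\big|.$$
This is clear if $\varphi(x+y)=1$. Otherwise $k((x+y)/N)\le\frac12k(x/N)$, while $|D_yf(x)|\le2k(x/N)$. It follows that
$$\widetilde Gf(x)\le\min\big(c/N,\ \sqrt2\,k(x/N)\big)\qquad\text{on }\{\varphi=1\},\tag{7.1}$$
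where $c$ depends only on $k$.

By dominated convergence, the set $\{\varphi=1\}$ contributes $o(N)$ to $\|\widetilde Gf\|_p^p$ as $N\to\infty$. Its complement is periodic with density $1/m$, and $\widetilde Gf\le\sqrt2\,m\,k(\cdot/N)$ there. Since $\|f\|_p^p\ge N\int k^p$, we conclude that
$$\limsup_{N\to\infty}\frac{\|\widetilde Gf\|_p^p}{\|f\|_p^p}\le2^{p/2}m^{p-1}.$$
For $p<1$ the right side tends to zero as $m\to\infty$. ∎

In this example $g_Pf=|f|/2$. So (7.1) also shows that there is no pointwise bound $g_Pf\le C\widetilde Gf$.

## 8. Ties are negligible under (HW)

**Lemma 8.1.** *Assume $B=0$ and (HW), and let $f\in L^p$ with $1\le p\le2$. Replacing $\chi(s,s')$ by $\mathbf 1_{|s|>|s'|}$ changes $\widetilde Gf$ only on a null set.*

*Proof.* We may assume $f\neq0$. A tie contributes only if $u_t(x)+u_t(x+y)=0$. Fix $y\ne0$ and put $z=f+f(\cdot+y)$. Then $z\ne0$, since otherwise $|f|$ would be periodic. By Fubini's theorem it suffices to show that $\{(t,x):P_tz(x)=0\}$ is a null set.

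By (HW) and the Hausdorff–Young inequality, $\xi^\beta e^{-t\psi}\hat z\in L^1$ for every $t>0$ and every multi-index $\beta$. Hence
$$P_tz(x)=(2\pi)^{-d}\int e^{ix\cdot\xi-t\psi(\xi)}\hat z(\xi)\,d\xi$$
is smooth in $x$ and analytic in $t$.

Suppose that its zero set has positive measure. By analyticity in $t$, the set $\{x:P_tz(x)=0\text{ for all }t>0\}$ then has positive measure. Let $x_0$ be a density point of this set. All $x$-derivatives of $P_tz$ vanish at $x_0$, because a lowest-order nonzero Taylor term would make $P_tz$ nonzero on an open cone near $x_0$. Thus
$$\int\xi^\beta e^{-t\psi(\xi)}e^{ix_0\cdot\xi}\hat z(\xi)\,d\xi=0\qquad\text{for all }t>0\text{ and all }\beta.$$
By uniqueness of the Laplace transform, the image under $\psi$ of the finite measure $\xi^\beta e^{-\psi}e^{ix_0\cdot\xi}\hat z\,d\xi$ is zero.

Consequently, for each $n$, all moments of the integrable function $\mathbf 1_{\{\psi\le n\}}e^{-\psi}e^{ix_0\cdot\xi}\hat z$ vanish. This function has compact support by (HW), so it is zero. Therefore $z=0$, a contradiction. ∎

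Theorems A, B and C thus apply to the square function exactly as it is defined in [2]. In that setting, the lower bound in (1.1) now holds for all $1\le p<\infty$.
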